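\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}

\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cR{\mathcal{R}}
\newcommand\cX{\mathcal{X}}
\newcommand\frc{\mathfrak{c}}
\newcommand\frg{\mathfrak{g}}
\newcommand\frh{\mathfrak{h}}
\newcommand\frl{\mathfrak{l}}
\newcommand\frm{\mathfrak{m}}
\newcommand\frp{\mathfrak{p}}
\newcommand\frq{\mathfrak{q}}
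\newcommand\frs{\mathfrak{s}}
\newcommand\frt{\mathfrak{t}}
\newcommand\frL{\mathfrak{L}}
\newcommand\Lg{\widehat{\mathfrak{g}}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ch{\operatorname{ch}}
\newcommand\Conn{\textup{Conn}}
\newcommand\Fl{\textup{Fl}}
\newcommand\GL{\textup{GL}}
\newcommand\Hom{\textup{Hom}}
\newcommand\Mat{\textup{Mat}}
\newcommand\PSp{\textup{PSp}}
\newcommand\SO{\textup{SO}}
\newcommand\Sp{\textup{Sp}}
\newcommand\Spin{\textup{Spin}}
\newcommand\Sym{\textup{Sym}}
\newcommand\rs{\textup{rs}}
\newcommand\Waff{W_{\textup{aff}}}
\newcommand\tdt{t\tfrac{d}{dt}}

\title{Physical rigidity of isoclinic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a simple group $G$ we study $G$-connections on $\PP^1\setminus\{0,\infty\}$ which are isoclinic of elliptic slope $\nu$ at $\infty$ and regular singular at $0$, with arbitrary monodromy. We determine all pairs $(G,\nu)$ for which cohomological rigidity implies physical rigidity. The implication holds for all Coxeter slopes, for all slopes $\nu\ge 1/2$, and in types $A$, $D$ and $G_2$, and it fails for an explicit list of slopes in each of the other types. For classical groups it always holds if the monodromy is unipotent, as expected by Kamgarpour and Whitbread.
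\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Rigid isoclinic connections}
A $G$-connection on an open subset of $\PP^1$ is physically rigid if its formal types at the missing points determine it. It is cohomologically rigid if $H^1(\PP^1,j_{!*}\ad\nabla)=0$. For irreducible $\GL_n$-connections the two properties are equivalent, by Katz \cite{Katz} and Bloch--Esnault \cite{BE}. For other groups the second property is a dimension count, while the first has to be studied separately.

Let $G$ be a simple complex algebraic group with Coxeter number $h$. Many known rigid $G$-connections live on $\PP^1\setminus\{0,\infty\}$, are regular singular at $0$, and are \emph{isoclinic} at $\infty$ in the sense of Jakob--Yun \cite{JY}: after a ramified pullback their leading term is regular semisimple. The slope $\nu=d/m$, in lowest terms, is called \emph{elliptic} if $m$ is the order of a regular elliptic element of the Weyl group. The basic examples are the Kloosterman connections of \cite{FG,HNY}, which have slope $1/h$.

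Hohl and Jakob \cite{HJ} proved physical rigidity in three cases:
\begin{itemize}
\item slope $1/h$ and any regular monodromy (Kloosterman connections);
\item elliptic slope $1/m$ and monodromy in Lusztig's unipotent class (generalized Kloosterman connections), using \cite{Lu,HL};
\item slope $1+1/h$ and trivial monodromy (Airy connections).
\end{itemize}
Special cases were obtained through the geometric Langlands program in \cite{Yi,CY}. Recently, Kamgarpour and Whitbread \cite{KW} settled all remaining elliptic slopes for exceptional groups and unipotent monodromy, by a computer count of points on braid stacks.

In this paper we allow every simple group, every elliptic slope and every monodromy class. It turns out that the two notions of rigidity do not always agree, and we find exactly the slopes at which they differ.

\begin{theorem}[{see Theorems \ref{thm:classical} and \ref{thm:exceptional}}]\label{thm:main}
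Let $G$ be a simple complex algebraic group and $\nu>0$ an elliptic slope. The following are equivalent.
\begin{enumerate}
\item Every cohomologically rigid $G$-connection on $\PP^1\setminus\{0,\infty\}$ which is regular singular at $0$ and isoclinic of slope $\nu$ at $\infty$ is physically rigid.
\item The pair $(G,\nu)$ does not appear in Table \ref{table:main}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{l|l}
$G$ & $\nu$\\ \hline
$\Sp_{2n}$, $\PSp_{2n}$, $\SO_{2n+1}$ & $1/n$, for $n\ge4$ even\\
$\Spin_{2n+1}$ & $1/m$, for $m\ge 4$ an even divisor of $n$;\\
 & $3/n$, for $n\ge 8$ even and prime to $3$\\
$F_4$ & $1/6$, $1/4$\\
$E_6$, $E_7$ (any isogeny type) & $1/6$\\
$E_8$ & $1/15$, $2/15$, $4/15$, $1/12$, $1/10$, $3/10$, $1/6$
\end{tabular}
\caption{Slopes at which physical rigidity can fail}\label{table:main}
\end{table}

No slope $d/h$ appears in the table, so the theorem contains the results of \cite{HJ} on Kloosterman and Airy connections. On the other hand, take $G=\Sp_8$ and slope $1/4$. For generic $\lambda$ there are two cohomologically rigid connections with the same formal type at $\infty$ whose monodromy at $0$ has eigenvalues $1,1,-1,-1$ on four Jordan blocks of size one, and $\lambda^{\pm1}$ on two blocks of size two.

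We do not treat non-elliptic slopes. For the slopes in Table \ref{table:main} we construct classes for which physical rigidity fails, but we do not list all of them.

\subsection{Unipotent monodromy}
The cohomologically rigid cases with unipotent monodromy for classical groups are listed in \cite{JY}. Kamgarpour and Whitbread expect them to be physically rigid \cite[\S 3.4]{KW}. We confirm this, including at the slopes of Table \ref{table:main}.

\begin{theorem}[{see Theorem \ref{thm:classical}}]
Let $G$ be of classical type. A cohomologically rigid isoclinic $G$-connection of elliptic slope with unipotent monodromy at $0$ is physically rigid.
\end{theorem}

Together with \cite{HJ,KW}, this gives the same statement for all simple groups.

\subsection{Families of rigid connections}
A weaker form of uniqueness holds without any exception, and it is the main step towards Theorem \ref{thm:main}.

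\begin{theorem}[{see Corollary \ref{cor:family}}]\label{thm:introfamily}
Fix an elliptic slope and a conjugacy class in $G$. The cohomologically rigid isoclinic connections with this slope and monodromy class, with varying irregular class, form a single irreducible algebraic family.
\end{theorem}

We first identify rigid connections with certain isolated points of a parahoric affine Springer fiber. This is an elementary version of the degeneration from connections to Higgs fields used in \cite{BBMY,JY}. As the leading term at $\infty$ varies, these points form a finite covering of the complement of the discriminant of a complex reflection group. We show that the covering is connected, using the action of the rational Cherednik algebra constructed by Oblomkov and Yun \cite{OY}. Jakob and Yun applied this action to the existence problem; here a multiplicity one statement is added.

Physical rigidity now means that the covering has trivial monodromy. We bound the local monodromy by a reduction to rank one, an idea from the theory of character sheaves on graded Lie algebras \cite{GVX,VX}. In types $B$ and $C$ we then work with lattices stable under a Cartan subalgebra, as in Yun's skeleton \cite{Yun}. The counterexamples were suggested by the description of orbits in a sheet by a finite group action on a Slodowy slice, due to Katsylo \cite{Katsylo}. Our proofs need no computer calculation.

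\subsection{Organization of the paper}
Section \ref{s:setting} fixes notation and normal forms at $0$ and $\infty$. In Section \ref{s:springer} we pass to affine Springer fibers and prove Theorem \ref{thm:introfamily}. Section \ref{s:criteria} gives criteria for physical rigidity. Sections \ref{s:classical} and \ref{s:exceptional} treat classical and exceptional groups.

\section{Setting and notation}\label{s:setting}

\subsection{Connections and isogenies}\label{ss:isogeny}
Let $T\subset G$ be a maximal torus, of rank $r$, with roots $\Phi$ and Weyl group $W$. We fix an elliptic slope $\nu=d/m$ and put $\zeta=e^{2\pi i/m}$. Every $G$-bundle on $\GG_m$ is trivial, so we write connections as operators $\tdt+A$ with $A\in\Lg=\frg[t,t^{-1}]$. Loop groups act on them by conjugation.

Let $\Theta$ be an isoclinic irregular class of slope $\nu$ and $\cC\subset G$ a conjugacy class. We write $\Conn_G(\Theta,\cC)$ for the set of isomorphism classes of connections with irregular class $\Theta$ at $\infty$ and a regular singularity with monodromy in $\cC$ at $0$. The pair $(\Theta,\cC)$ determines both formal types; at $\infty$ this is shown in the proof of \cite[Lemma 2.10]{JY}. So physical rigidity means that $\Conn_G(\Theta,\cC)$ is a singleton.

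The adjoint connection has irregularity $\nu|\Phi|$ and no formal flat sections at $\infty$. By \cite[Proposition 11]{FG}, cohomological rigidity is therefore equivalent to
\[\dim Z_G(g)=\nu|\Phi|\qquad(g\in\cC).\]
We call such a class $\cC$ \emph{$\nu$-rigid}.

Write $G=\widetilde G/K$ with $\widetilde G$ simply connected, and let $\widetilde\cC$ be a class lifting $\cC$. Every $G$-connection on $\GG_m$ lifts to $\widetilde G$, uniquely up to twisting by a $K$-local system. Twisting preserves $\Theta$ and multiplies the monodromy by an element of $K$. Hence
\begin{equation}\label{eq:isogeny}
\Conn_G(\Theta,\cC)=\Conn_{\widetilde G}(\Theta,\widetilde\cC)/\{z\in K\mid z\widetilde\cC=\widetilde\cC\}.
\end{equation}
From now on $G$ is simply connected, unless we say otherwise.

\subsection{The graded loop algebra}\label{ss:graded}
Let $y$ be the point of the closed fundamental alcove which is $\Waff$-conjugate to $\rho^\vee/m$. Its Kac coordinates are $s_i=m\alpha_i(y)$, where the $\alpha_i$ are the simple affine roots. Put $\partial=\tdt+y$, and let $\Lg_j$ be the $j/m$-eigenspace of $\ad\partial$. This grading defines a $\GG_m$-action on $\Lg$, on loop groups and on affine flag varieties. The constant term of the Killing form identifies $\Lg_j^*$ with $\Lg_{-j}$.

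Let $L\subset G[t,t^{-1}]$ be the connected group with Lie algebra $\Lg_0$. Evaluation at $t=1$ identifies it with the centralizer of $\exp(2\pi iy)$. Put $V=\Lg_d$, and let $V^\rs$ be the set of its regular semisimple elements. For $\psi\in V^\rs$ let $\frh\subset\Lg$ be the centralizer of $\psi$, and let $\pi\colon\Lg\to\frh$ be the projection with kernel $[\psi,\Lg]$. We use the following facts from \cite{Spr,Vin,DL,RLYG}.
\begin{itemize}
\item The set $V^\rs$ is non-empty. The element $\exp(2\pi iy)$ acts on $\frh|_{t=1}$ as a regular elliptic element $w$ of order $m$. Thus $\frh_0=0$ and $\dim\Lg_j-\dim\frh_j=|\Phi|/m$ for all $j$.
\item The stabilizer $S$ of $\psi$ in $L$ centralizes $\frh$ and has order $\det(1-w)$.
\item The quotient $\frc=V/\!/L=\frh_d/W_m$ is an affine space, where $W_m=Z_W(w)$. This is a reflection group on $\frh_d$, whose degrees are the degrees of $W$ divisible by $m$. Its reflecting hyperplanes are the kernels of the roots on $\frh_d$.
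\item Let $\frc^\rs$ be the complement of the discriminant. The fibers of $V^\rs\to\frc^\rs$ are the $L$-orbits.
\end{itemize}

\subsection{The formal type at $\infty$}
Let $U_\infty\subset G(\!(t^{-1})\!)$ be the pro-unipotent group with Lie algebra $\prod_{j<0}\Lg_j$. A \emph{normal form} is a connection $\partial+a$ with $a=\psi+\sum_{0<j<d}a_j$, where $\psi\in V^\rs$ and $a_j\in\frh_j$. Every formal isoclinic connection of slope $\nu$ is isomorphic to one of the form $\partial+A$ with $A\in V^\rs+\prod_{j<d}\Lg_j$, by \cite[Lemma 2.10]{JY}.

\begin{lemma}\label{lem:infty}
\begin{enumerate}
\item Every isomorphism between normal forms lies in $L$.
\item If $A\in\psi+\prod_{j<d}\Lg_j$, then $\partial+A$ is $U_\infty$-conjugate to a unique normal form $\partial+a$. The difference $a_j-\pi(A_j)$ depends only on the $A_i$ with $i>j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Conjugation by $t^y$ turns a normal form into $\tdt+\sum_{j>0} a_j(1)t^{j/m}$, with $a_d=\psi$. Let $g$ be an isomorphism, and diagonalize both connections in a faithful representation. Each matrix entry $x$ of $t^ygt^{-y}$ then satisfies $\tdt x=qx$, where $q$ is a polynomial in $t^{1/m}$ without constant term. A non-zero Puiseux series in $t^{-1}$ can only do so if $q=0$. Thus $t^ygt^{-y}$ is constant, that is, $g\in L$.

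(2) Since $\Lg=\frh\oplus[\psi,\Lg]$, we can move $A$ into $\prod_j\frh_j$ by descending induction on the degree. As $\ad\partial$ is invertible on $\frh_j$ for $j<0$ and $\frh_0=0$, we can then remove the terms of degree $\le0$. The construction shows the last claim, and uniqueness follows from (1).
\end{proof}

\subsection{The formal type at $0$}
We use the parahoric description of regular singularities, cf.\ \cite{Boalch}. Let $su\in\cC$ be a Jordan decomposition with $s=\exp(-2\pi i\xi)$, $\xi\in\frt$, and put $\partial_\xi=\tdt+\xi$. Order $\CC$ lexicographically by real and imaginary part. Let $\frl\subset\Lg$ be the kernel of $\ad\partial_\xi$, let $\frp^+$ be the sum of its eigenspaces with positive eigenvalue, and put $\frp=\frl\oplus\frp^+$. The completion of $\frp$ is the Lie algebra of a parahoric subgroup $P\subset G(\!(t)\!)$. Its Levi factor is isomorphic to the connected group $Z_G(s)$, and $u$ determines a nilpotent orbit $\cO\subset\frl$. Every pair $(P,\cO)$ arises from some class $\cC$. The class is $\nu$-rigid if and only if $\dim\frl^e=\nu|\Phi|$ for $e\in\cO$.

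Let $\cD=\partial_\xi+\cO+\frp^+$, where $\frp^+$ is completed. For $p=gP\in\Fl_P=G(\!(t)\!)/P$, a subscript $p$ denotes the translate by $g$. The image of an element of $\frp_p$ in $\frp_p/\frp_p^+$ is its \emph{reduction} at $p$.

\begin{lemma}\label{lem:zero}
A formal connection at $0$ is regular singular with monodromy in $\cC$ if and only if it lies in $\cD_p$ for some $p\in\Fl_P$. This $p$ is unique.
\end{lemma}
\begin{proof}
For $e\in\cO$, the connection $\partial_\xi+e$ has monodromy in $\cC$. Since $\ad(\partial_\xi+e)$ is invertible on each eigenspace in $\frp^+$, the set $\cD$ is the $P$-orbit of $\partial_\xi+e$. An automorphism of $\partial_\xi+e$ commutes with the semisimple part $\partial_\xi$, so it lies in the Levi factor of $P$.
\end{proof}

We call $p$ \emph{graded} if it is fixed by $\GG_m$, that is, if $p\in L\Waff P/P$. In this case we choose $g\in L\Waff$. Then $\frl_p$ and $\frp_p^+$ are graded, and the translate $\partial_p$ of $\partial_\xi$ lies in $\partial+\Lg_0$. When a graded point is fixed we drop the subscript $p$ from $\frl$, $\frp$ and $\cO$, and subscripts denote degrees. The eigenvalues of an element of $\Lg_j$ are multiples of $t^{j/m}$, and those of an element of $\frp$ are integral. Hence
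\begin{equation}\label{eq:nilp}
\text{every element of $\frp_j$ with $j<0$ is nilpotent.}
\end{equation}

\section{Rigid connections and affine Springer fibers}\label{s:springer}

\subsection{Rigid points}
For $\psi\in V^\rs$, the affine Springer fiber $\Fl_\psi$ in the affine flag variety is projective of dimension $\delta=(\nu|\Phi|-r)/2$, see \cite{KL,Bez}. Let $p\in\Fl_P$ satisfy $\psi\in\frp_p$. The reduction $e$ of $\psi$ is nilpotent, and the fiber of $\Fl_\psi\to\Fl_P$ over $p$ is the Springer fiber of $e$, which has dimension $(\dim\frl^e-r)/2$. Therefore
\begin{equation}\label{eq:bound}
\dim\frl^e\le\nu|\Phi|.
\end{equation}
For the rest of this section $\cC$ is $\nu$-rigid.

\begin{defn}
The set $\cR_\psi$ of \emph{rigid points} consists of all $p\in\Fl_P$ such that $\psi\in\frp_p$ and the reduction of $\psi$ lies in $\cO_p$.
\end{defn}

By \eqref{eq:bound} we may replace $\cO$ by its closure in this definition. The fibers of $\Fl_\psi$ over $\cR_\psi$ have dimension $\delta$, so $\cR_\psi$ is finite. As it is $\GG_m$-stable, its points are graded.

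\begin{lemma}\label{lem:exact}
Let $p\in\cR_\psi$ and $\frq=[\psi,\frp]+\frp^+$. There is an exact sequence
\[0\to\frh_{>0}\to\frp\xrightarrow{\ad\psi}\frq\xrightarrow{\ \pi\ }\frh_{>0}\to0.\]
\end{lemma}
\begin{proof}
By \eqref{eq:nilp} we have $\frh\cap\frp\subset\frh_{>0}$. Let $c_1$ be the codimension. Since $\frp$ is the annihilator of $\frp^+$, the space $\pi(\frq)=\pi(\frp^+)$ is the annihilator of $\frh\cap\frp$ in $\frh$. So it contains $\frh_{>0}$ with codimension $c_1$. Let $c_2$ be the codimension of $[\psi,\frp]$ in $\frq\cap\ker\pi$. The codimension of $\frq$ in $\frp$ is $\dim\frl^e$. For $n\gg0$ we compute $\dim\frq_{\le n+d}$ in two ways:
\[\dim\frp_{\le n+d}-\dim\frl^e=\bigl(\dim\frp_{\le n}-\dim\frh_{(0,n]}+c_1\bigr)+c_2+\bigl(\dim\frh_{(0,n+d]}+c_1\bigr).\]
Now $\frp_j=\Lg_j$ for $j>n$, and $\dim\Lg_j-\dim\frh_j=|\Phi|/m$. It follows that $2c_1+c_2=\nu|\Phi|-\dim\frl^e=0$.
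\end{proof}

\subsection{Comparison with connections}

\begin{prop}\label{prop:comparison}
Let $\partial+a$ be a normal form of irregular class $\Theta$, with leading term $\psi$. There is a bijection $\cR_\psi/S\to\Conn_G(\Theta,\cC)$, $p\mapsto\nabla_p$. Here $\nabla_p\in\partial_p+\psi+\frp^+_{<d}$, and $\nabla_p$ is $U_\infty$-conjugate to $\partial+a$.
\end{prop}
\begin{proof}
Fix $p\in\cR_\psi$, with reduction $e$, and let
\[\cA_p=\{\partial_p+B\mid B\in\psi+\frp_{<d},\ \text{the reduction $\bar B$ lies in }\cO\}.\]
The unipotent group $\exp(\frp_{<0})\subset G[t,t^{-1}]\cap U_\infty$ acts on $\cA_p$. By Lemma \ref{lem:exact} there is a graded subspace $\frs\subset\frp^+$ which $\pi$ maps isomorphically onto $\frh_{(0,d)}$, and $\frq_j=[\psi,\frp_{j-d}]\oplus\frs_j$ for all $j<d$.

We claim that every orbit in $\cA_p$ meets $\partial_p+\psi+\frs$. Suppose that the components of $B$ in degrees strictly between $j$ and $d$ lie in $\frs$. The orbit $\cO$ is stable under scaling and under $\GG_m$, so it contains the curve
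\[\textstyle\sum_i \tau^{d-i}\bar B_i=e+\tau^{d-j}\bar B_j+O(\tau^{d-j+1}).\]
Hence $\bar B_j$ is tangent to $\cO$ at $e$, that is, $B_j\in\frq_j$. Conjugation by $\exp X$, for $X\in\frp_{j-d}$, changes $B$ by $[X,\psi]$ and terms of lower degree. So we can achieve $B_j\in\frs_j$. As $\frp_{<d}$ is finite-dimensional, the claim follows by induction.

By Lemma \ref{lem:infty}(2), passing to the normal form is a bijection from $\partial_p+\psi+\frs$ onto the set of normal forms with leading term $\psi$. Thus $\cA_p$ contains exactly one orbit with normal form $\partial+a$. Let $\nabla_p$ be its representative in $\partial_p+\psi+\frs$. It has type $(\Theta,\cC)$ by Lemma \ref{lem:zero}. Since $S$ fixes $a$, the isomorphism class of $\nabla_p$ depends only on the $S$-orbit of $p$.

\emph{Surjectivity.} Let $\nabla$ have type $(\Theta,\cC)$. Since $G(\!(t^{-1})\!)=G[t,t^{-1}]U_\infty$, we may assume $\nabla\in U_\infty\cdot(\partial+a)$. Let $p$ be the point with $\nabla\in\cD_p$. By the Birkhoff decomposition we can make $p$ graded using $G[t,t^{-1}]\cap U_\infty$. Then $\nabla=\partial_p+B$, where $B\in\frp$ has top component $\psi$ and $\bar B\in\cO$. The reduction of $\psi$ is the value at $\tau=0$ of $\sum_i\tau^{d-i}\bar B_i$, so it lies in $\overline\cO$. Hence $p\in\cR_\psi$ and $\nabla\in\cA_p$.

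\emph{Injectivity.} Suppose that $g\in G[t,t^{-1}]$ carries $\nabla_p$ to $\nabla_{p'}$. Then $gp=p'$ by Lemma \ref{lem:zero}. By Lemma \ref{lem:infty} we have $g=vl$ with $v\in U_\infty$ and $l\in S$. The $\GG_m$-action fixes $p$, $p'$ and $l$, and it contracts $v$ to $1$. Therefore $lp=p'$.
\end{proof}

\subsection{Connectedness}
Let $\cR=\{(\psi,p)\mid \psi\in V^\rs,\ p\in\cR_\psi\}$. For a graded point $p$, let $Q\subset L$ be its stabilizer, which is a parabolic subgroup. Put $Z=V\cap(\cO+\frp^+)$ and $Z^\rs=Z\cap V^\rs$. Then $\cR$ is the disjoint union of the varieties $L\times^QZ^\rs$, one for each $L$-orbit of graded points.

\begin{lemma}
The map $\cR\to V^\rs$ is a finite \'etale covering.
\end{lemma}
\begin{proof}
Each $L\times^QZ^\rs$ is proper over $V^\rs$, because $\cO$ may be replaced by $\overline\cO$. The fixed locus $\cO\cap\frl_d$ is smooth, with tangent space $[\frl_0,e]$ at $e$. So $Z$ is smooth, with tangent space $\frq_d$ at $\psi$. The differential of $L\times^QZ^\rs\to V$ is the map $(\Lg_0\oplus\frq_d)/\frp_0\to V$. It is bijective, because $\ad\psi$ is injective on $\Lg_0$ and $\frq_d/[\psi,\frp_0]\cong\frh_d\cong V/[\psi,\Lg_0]$ by Lemma \ref{lem:exact}. Since $\cR_\psi$ is finite, only finitely many $L$-orbits contribute.
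\end{proof}

We recall the result of Oblomkov and Yun that we need \cite[\S1.2]{OY}. Let $\mathsf H=H^*_{\GG_m}(\Fl_\psi)/(\epsilon-1)$, where $\epsilon$ is the equivariant parameter. It carries the Springer action of $\Waff$ and a commuting monodromy action of $\pi_1([V^\rs/L])$. The monodromy invariants have a $\Waff$-stable filtration whose associated graded is the finite-dimensional simple module $\frL_\nu(\textup{triv})$ of the rational Cherednik algebra. On this module $\Waff$ acts through $W$. As $L$ is connected, the invariants are the same as those of $\pi_1(V^\rs)$.

\begin{theorem}\label{thm:connected}
The variety $\cR$ is connected or empty.
\end{theorem}
\begin{proof}
We may assume that $P$ is standard. Let $W_P\subset\Waff$ be its Weyl group, and let $E$ be the Springer representation of $W_P$ attached to the trivial local system on $\cO$. We use the convention in which the regular orbit gives the trivial representation.

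The map from $\Fl_\psi$ to its image in $\Fl_P$ is a base change of the Springer resolution for $\frl$. So the $E$-multiplicity space of the direct image of the constant sheaf is the pullback of the intersection complex of $\overline\cO$. By \eqref{eq:bound}, this pullback is the constant sheaf on $\cR_\psi$, placed in degree $2\delta$. All this holds $\GG_m$-equivariantly and in the family over $V^\rs$. Hence $\Hom_{W_P}(E,\mathsf H)$ is the permutation representation of $\pi_1(V^\rs)$ on $\cR_\psi$. Taking invariants gives
\[|\pi_0(\cR)|=\dim\Hom_{W_P}(E,\frL_\nu(\textup{triv})).\]

The module $\frL_\nu(\textup{triv})$ is a graded quotient of $\CC[\frt]$. It carries an action of $\mathfrak{sl}_2$ commuting with $W$, for which the part of degree $j$ has weight $j+r/2-\nu|\Phi|/2=j-\delta$, see \cite{BEG}. So $E$ has the same multiplicity in degrees $j$ and $2\delta-j$. The Springer fiber of $\cO$ has dimension $\delta$. By Borho--MacPherson \cite{BM}, $E$ therefore does not occur in $\CC[\frt]$ in degrees $<\delta$, and it occurs once in degree $\delta$. Its multiplicity in $\frL_\nu(\textup{triv})$ is thus at most one.
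\end{proof}

When $\cR$ is non-empty we may therefore write $\cR=L\times^QZ^\rs$ for a single graded point $p$, and $Z^\rs$ is smooth and connected. The quotient $\cX=\cR/L$ is a connected finite covering of $\frc^\rs$, with fibers $\cR_\psi/S$. We write $N=N(\nu,\cC)$ for its degree, and put $N=0$ if $\cR$ is empty. Proposition \ref{prop:comparison} now gives the following.

\begin{cor}\label{cor:family}
We have $|\Conn_G(\Theta,\cC)|=N$ for every isoclinic $\Theta$ of slope $\nu$. Up to isomorphism, the connections of slope $\nu$ with monodromy in $\cC$ are the members of the irreducible family $\partial_p+Z^\rs+\frp^+_{<d}$.
\end{cor}

By \S\ref{ss:isogeny}, this proves Theorem \ref{thm:introfamily} for all isogeny types.

\section{Criteria for physical rigidity}\label{s:criteria}

In this section $\cC$ is $\nu$-rigid and $N\neq0$.

\subsection{Large slopes}
For large slopes we use Stokes filtrations. By \cite[Theorem 3.5.3 and Proposition 4.2.2]{HJ}, the groupoid of connections of type $(\Theta,\cC)$ is that of the $G$-action on the following variety. The class $\Theta$ determines a positive braid $\beta$ of length $\nu|\Phi|$, and the variety consists of an element $g\in\cC$ and a chain of Borel subgroups from $B_0$ to $gB_0g^{-1}$ with relative positions given by $\beta$.

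\begin{prop}\label{prop:half}
If $\nu\ge1/2$, then $N=1$.
\end{prop}
\begin{proof}
The braid $\beta$ records the walls crossed by the real part of the leading term $Xt^\nu$, as $t$ runs around the circle. On an arc of length $\pi/\nu\le2\pi$ every wall is crossed exactly once. So $\beta=\beta'\Delta$, where $\Delta$ is the lift of the longest element and $\beta'$ is positive. Being opposite is an open condition on a pair of Borel subgroups. Hence the variety above is open in the product of $\cC$ with the variety of chains of type $\beta'$. It is thus irreducible, of dimension $\dim\cC+\nu|\Phi|=\dim G$. The stabilizers are finite by Lemma \ref{lem:infty}(1). So every orbit is open, and there is only one.
\end{proof}

\subsection{The monodromy of $\cX$}

\begin{lemma}\label{lem:rotation}
The loop $\tau\mapsto e^{2\pi i\tau/m}\psi$, $0\le\tau\le1$, in $\frc^\rs$ acts trivially on the fiber of $\cX$. In particular, if $W_m=\langle w\rangle$, then $N=1$.
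\end{lemma}
\begin{proof}
The set $\cR_\psi$ does not change when $\psi$ is scaled. So the lift of the path starting at $(\psi,p)$ ends at $(\zeta\psi,p)$. The element $\exp(2\pi iy)\in T$ is central in $L$, hence fixes every graded point, and it acts on $V$ by $\zeta^d$. A power of it carries $(\psi,p)$ to $(\zeta\psi,p)$. If $W_m=\langle w\rangle$, then $\frc^\rs=\CC^\times$ and the loop generates its fundamental group.
\end{proof}

Let $H\subset\frh_d$ be a reflecting hyperplane, $\Phi_H$ the set of roots vanishing on it, and $\frm\subset\Lg$ the derived algebra of the centralizer of $H$. Suppose that $w$ permutes the components of $\Phi_H$ transitively, and that the first power of $w$ preserving a component acts on it as a possibly twisted Coxeter element. We then call the corresponding affine Dynkin diagram the \emph{type} of $H$, and denote its marks by $n_0,\dots,n_k$. Only the types $A^{(1)}$, $B^{(1)}$, $C^{(1)}$, $D^{(1)}$ and $D^{(2)}$ will occur. Their marks are at most $2$, and they all equal $1$ for $A^{(1)}$ and $D^{(2)}$.

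An automorphism which acts on a Cartan subalgebra without fixed vectors is determined up to conjugacy by this action. So $\frm$ carries the Coxeter grading of its type, cf.\ \cite{RLYG,VX}. This means that $\frm_0$ is the Lie algebra of a torus and $\frm_d$ is the sum of the simple affine root spaces. In the corresponding coordinates on $\frm_d$, the invariants of this torus are generated by $\prod_i x_i^{n_i}$. The pointwise stabilizer of $H$ in $W_m$ is the centralizer of $w$ in the Weyl group of $\Phi_H$, and it has order $\sum_i n_i$.

\begin{lemma}\label{lem:local}
Every eigenvalue $\lambda$ of the monodromy of $\cX$ around the image of $H$ satisfies $\lambda^{n_i}=1$ for some $i$.
\end{lemma}
\begin{proof}
Let $\overline Z$ be the closure of $Z^\rs$ in $V$, and consider the intersection complex of $L\times^Q\overline Z\subset L/Q\times V$. The variety $\overline Z$ is stable under translation by $\frp^+_d$, whose annihilator in $V^*=\Lg_{-d}$ is $\frp_{-d}$. By \eqref{eq:nilp}, every covector in the singular support of the complex has nilpotent $V^*$-component. By \cite[Proposition 5.4.4]{KS}, the singular support of its direct image on $V$ consists of nilpotent covectors. Let $\cL$ be the pullback to $V^\rs$ of the permutation local system of $\cX$. By the decomposition theorem, $\textup{IC}(\cL)$ is a summand of this direct image. So its singular support is nilpotent too.

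Let $\psi_0\in H$ be generic. We have $V=[\Lg_0,\psi_0]\oplus H\oplus\frm_d$, and $H\oplus\frm_d$ is a slice for the $L$-action at $\psi_0$. Pull back a local equation of the discriminant from $\frc$ to the slice. The result is torus invariant, and on $\frh_d$ it vanishes to order $\sum n_i$ along $H$. So it is a unit times $\prod x_i^{n_i}$. Near $\psi_0$, the local system $\cL$ therefore has a rank one summand with monodromy $\lambda^{n_i}$ around $x_i=0$.

If no $\lambda^{n_i}$ equals $1$, the intersection complex of this summand is its extension by zero. Its singular support then contains the conormal space of $\{x_0=\dots=x_k=0\}$ at $\psi_0$. This space is $\frm_{-d}$, which contains non-zero semisimple elements. This is a contradiction.
\end{proof}

The group $\pi_1(\frc^\rs)$ is generated by loops around the components of the discriminant. Since $\cX$ is connected, we obtain the following.

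\begin{cor}\label{cor:marks}
The covering $\cX$ is unramified along every hyperplane of type $A^{(1)}$ or $D^{(2)}$. If all hyperplanes have these types, then $N=1$.
\end{cor}

\section{Physical rigidity for classical groups}\label{s:classical}

\begin{theorem}\label{thm:classical}
Theorem \ref{thm:main} holds in types $A$, $B$, $C$ and $D$. In these types $N\le2$ for every $\nu$-rigid class, and $N\le1$ if the class is unipotent.
\end{theorem}

The proof occupies this section. By Proposition \ref{prop:half} we may assume $\nu<1/2$.

\subsection{Reduction to types $B$ and $C$}\label{ss:reduction}
In type $A$ we have $m=h$, and Lemma \ref{lem:rotation} applies. In the other types, of rank $n$, the number $m\ge4$ is even. The element $w$ has $k$ negative cycles of length $m/2$, and one of the following holds.
\begin{enumerate}
\item The type is $B_n$ or $C_n$, and $mk=2n$.
\item The type is $D_n$, $mk=2n$, and $k$ is even.
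\item The type is $D_n$, $mk=2n-2$, $k$ is odd, and there is one more negative cycle, of length one.
\end{enumerate}
In suitable coordinates $z_1,\dots,z_k$ on $\frh_d$, the hyperplanes are $z_i=\zeta^jz_{i'}$ and $z_i=0$. For the former, $\Phi_H=A_1^{m/2}$ and the type is $A_1^{(1)}$. The latter have type $B_{m/2}^{(1)}$ or $C_{m/2}^{(1)}$ in case (1), type $D^{(2)}_{m/2}$ in case (2), and type $D^{(1)}_{m/2+1}$ in case (3). Here $D_2^{(2)}$ means $A_1^{(1)}$.

In case (2), Corollary \ref{cor:marks} gives $N\le1$. In cases (1) and (3), coordinates on $\frc$ are the elementary symmetric functions of the $z_i^m$. Put $f=\prod_i z_i^m$. By Corollary \ref{cor:marks}, $\cX$ extends to a connected covering of $\{f\ne0\}\cong\CC^{k-1}\times\CC^\times$. So it is given by $f^{1/N}$. Lemma \ref{lem:local} shows $N\mid2$, and Lemma \ref{lem:rotation} shows $N\mid k$. It remains to treat types $B$ and $C$ with $k$ even.

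\subsection{Lattices}
Put $R=dk$, so that $\nu|\Phi|=Rn$. Let $F$ be the standard representation tensored with $\CC[t,t^{-1}]$. Let $(\,,)$ be its invariant form and $\langle\,,\rangle$ the constant term of this form. Grade $F$ by $m\partial$. The degrees run through $\frac12+\ZZ$ in type $C$ and through $\ZZ$ in type $B$. We have $\dim F_j=k$, except that $\dim F_j=k+1$ for $m\mid j$ in type $B$. An element of $V$ is a collection of maps $F_j\to F_{j+d}$, compatible with $t$ and with the duality $F_j^*=F_{-j}$, and otherwise independent.

An element $\psi\in V^\rs$ gives an orthogonal decomposition $F=\bigoplus_{i=0}^kF^{(i)}$. Here $F^{(0)}=\ker\psi$, which is zero in type $C$ and generated by an anisotropic vector $v_0\in F_0$ in type $B$. For $i\ge1$, $F^{(i)}$ is the kernel of $\psi^m-z_i^mt^d$ and has dimension one in each degree. The space $\frh_1$ acts on these $F^{(i)}$ by independent multiples of invertible operators. The group $S$ acts on them by signs. In type $B$ the product of these signs is $1$, since the connected group $L$ acts with determinant one on the orthogonal space $F_{m/2}$.

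Define a symmetric form $b$ by $b(v,v')=\langle\psi v,v'\rangle$ on $F_{-d/2}$ in type $C$, and by $b(v,v')=\langle\psi v,\psi v'\rangle$ on $F_{-d}$ in type $B$. It depends on just one of the independent maps making up $\psi$, which we call $X$. The invariant $f$ is $\det b$ times a function of the other maps.

For a graded point $p$, let $M_\gamma$ be the $\gamma$-eigenspace of $\partial_p$ on $F$. The sums $\Lambda_{\ge\gamma}$ and $\Lambda_{>\gamma}$ of eigenspaces form a self-dual periodic chain of graded lattices, and every such chain arises in this way. They are the Deligne lattices of any connection in $\cD_p$. The algebra $\frl$ is the product of the symplectic or orthogonal algebras of $M_0$ and $M_{1/2}$ and of the $\mathfrak{gl}(M_\gamma)$ for $0<\gamma<1/2$. The Jordan type of $e$ on $M_\gamma$ is that of the monodromy for the eigenvalue $e^{-2\pi i\gamma}$.

We call $p$ \emph{tight} if each of its lattices lies between $F_{>j}$ and $F_{\ge j}$ for some $j$. Then $V\subset\frp$. Moreover, unless $M_0$ is concentrated in degree $0$, it has the form
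\begin{equation}\label{eq:shape}
U\oplus F_{1-j}\oplus\dots\oplus F_{j-1}\oplus F_j/U^\perp,\qquad 0\ne U\subset F_{-j},\quad j>0.
\end{equation}
The same holds for $M_{1/2}$ after shifting degrees by $m/2$. If $f(\psi)\ne0$, the ranks of the powers of $e$ between the graded pieces of \eqref{eq:shape} are determined by the dimensions, with one exception: the rank of $e^c\colon U\to F_j/U^\perp$ when $2j=cd$. For $M_0$ this is the rank of $b$ on $U'$, where $U'$ is the image of $U$ in the domain of $b$ under a power of $\psi$. If $M_0$ is not of the form \eqref{eq:shape} with $d\mid2j$, we put $U'=0$.

\begin{lemma}\label{lem:lagrangian}
Suppose $N=2$, and let $\psi\in Z^\rs$ be generic. Then $p$ is tight and $U'$ is Lagrangian for $b$. In type $C$ the same holds for $M_{1/2}$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be a lattice of the chain. For $i\ge1$, let $j_i$ be the lowest degree occurring in its projection to $F^{(i)}$. By Lemma \ref{lem:exact}, $\Lambda$ is stable under $\frh_1$, so it contains $F^{(i)}_{>j_i}$.

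The choice of an index $i$ defines a $k$-fold covering of $Z^\rs$. This covering is connected. Indeed, $\pi_1(Z^\rs)$ surjects onto $\pi_1(\cX)$, and the latter contains the loops around $z_i^m=z_{i'}^m$, which act as transpositions. The constructible function $j_i$ is thus generically constant on it, say equal to $j$. In type $C$ this proves tightness.

In type $B$ we may assume, by duality and periodicity, that $(\Lambda,\Lambda)\subset t\CC[t]$ and $(\Lambda^\perp,\Lambda^\perp)\subset\CC[t]$. For $i\geq 1$ we have $F^{(i)}_{>j}\subset\Lambda$ and $F^{(i)}_{>-j}\subset\Lambda^\perp$, and this forces $0\le j\le m/2$. A homogeneous element of $\Lambda$ of degree $<j$, or of $\Lambda^\perp$ of degree $<-j$, lies in $F^{(0)}$. It vanishes because $v_0$ is anisotropic. So $p$ is tight.

Since $\cX$ is given by $\sqrt f$, the function $f$ has a square root on $Z^\rs$. As $Z$ is smooth, $f$ has even winding number along every loop in $Z\cap\{f\neq0\}$ based at $\psi$. We will vary only $X$. A loop stays in $Z$ as long as all Jordan types stay constant.

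Consider first type $B$, and suppose that $M_0$ has no component of degree $-d$. Let $U_0=\Lambda_{>0}\cap F_0$, an isotropic subspace. The reduction $e$ depends on $X\colon F_{-d}\to F_0$ only through the composite with $F_0\to F_0/U_0^\perp$. So we may replace $X$ by $gX$, for $g$ in the connected group $\Gamma\subset\GL(F_0)$ acting trivially on $F_0/U_0^\perp$. The group $\Gamma$ acts transitively on the linear forms not vanishing on $U_0^\perp$, and the equation of the hyperplane $XF_{-d}=v_0^\perp$ is one of them. Up to a unit on $\Gamma$, $\det b$ is the value of the dual quadratic form on the equation of $gXF_{-d}$. This form has rank $k+1\ge3$, so $\det b$ has a simple zero along a divisor in $\Gamma$. A loop around the divisor has winding number one, a contradiction.

In all remaining cases $X$ affects only $M_0$, and it affects the Jordan type only through the rank of $b$ on $U'$. Suppose that $U'$ is not Lagrangian. Then $U'$ or its orthogonal contains an anisotropic vector, and the reflection in this vector preserves $b$ and $U'$. Join it to $1$ by a path $g_\tau$ in the stabilizer of $U'$ in the general linear group. The forms $g_\tau^*b$ make up a loop along which $\det b$ has odd winding number. In type $C$ this is a loop in $Z$. In type $B$ we close up the path $Xg_\tau$ by a path in an $\SO(F_0)$-orbit, using Witt's theorem. Both give a contradiction.

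In type $C$, the argument for $M_{1/2}$ is the same, with the form $t^{-1}(\,,)$.
\end{proof}

\subsection{The numerical condition}\label{ss:numerical}
Let $p$ be any tight graded point and $\psi\in V^\rs$ such that $U'$ is Lagrangian; in type $C$ assume this also for $M_{1/2}$. We read off the Jordan types from \eqref{eq:shape}, separately for each residue class of degrees modulo $d$. Recall that $d$ is odd.
\begin{itemize}
\item In type $C$, the Jordan types on $M_0$ and $M_{1/2}$ are $(c^R)$ and $(c'^R)$, with $c$ and $c'$ odd. We put $\rho=\rho'=0$.
\item In type $B$, the Jordan type on $M_0$ is $(c^R,1)$, with $c>0$ even. On $M_{1/2}$ there are $\rho$ blocks of size $c'+1$, $\rho'$ blocks of size $c'-1$ and $R-\rho-\rho'$ blocks of size $c'$, for some even $c'\ge0$. Here $\rho'=0$ if $c'=0$. We have $\rho\equiv\rho'\bmod2$, and $\rho\rho'=0$ unless $M_{1/2}$ has the form \eqref{eq:shape} with $d\mid 2j$.
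\item On each $M_\gamma$ with $0<\gamma<1/2$ there are at most $R$ blocks.
\end{itemize}
Let $\kappa$ run through the parts of the dual partitions of the Jordan types on all $M_\gamma$ with $0<\gamma<1/2$. The usual formulas for centralizers \cite[\S6.1]{CM} give
\begin{equation}\label{eq:count}
2(\dim\frl^e-Rn)=2R-2\sum_\kappa\kappa(R-\kappa)-\rho(R+1-\rho)-\rho'(R+1-\rho').
\end{equation}

Now suppose $N=2$. By Lemma \ref{lem:lagrangian} this formula applies, and both sides vanish. If $\cC$ were unipotent, only $M_0$ would be non-zero and the right side would be $2R$. So $\cC$ is not unipotent.

\emph{Case $\rho=\rho'=0$.} Then $\sum\kappa(R-\kappa)=R$. Each non-zero term equals $R-1$ or is at least $2R-4$, and $R$ is even. So either $R=2$, or $R=4$ and the only $\kappa\neq4$ is a single $2$. In the second case $k=4$, and $4m=2n=4(c+c')+2\sum\kappa$. Since $c+c'$ is even and $\sum\kappa\equiv2\bmod4$, this makes $m$ odd, which is false. Hence $(d,k)=(1,2)$, that is, $\nu=1/n$ with $n\ge4$ even.

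\emph{Case $(\rho,\rho')\ne(0,0)$.} This occurs only in type $B$. We claim that $d=1$ or $(d,k)=(3,2)$. Suppose $d\ge3$, so that $R\ge6$. A non-zero term involving $\rho$ or $\rho'$ in \eqref{eq:count} is at least $R$, and a non-zero term $2\kappa(R-\kappa)$ exceeds $R$. So every $\kappa$ equals $R$. If $\rho$ and $\rho'$ are both non-zero, they both equal $1$. Then $R$ divides $2n=mk$, so $d\mid m$, which is false. Otherwise the non-zero one is an even solution of $x(R+1-x)=2R$. Then $x\neq2$ and $R=x+1+2/(x-2)$, so $x=4$ and $R=6$. This proves the claim. If $(d,k)=(3,2)$, then $m=n$, and $n\ge8$ because $\nu<1/2$.

Thus $N=2$ only for the slopes in Table \ref{table:main}. The next lemma shows that the second case does not lead to a failure for $\SO_{2n+1}$.

\begin{lemma}\label{lem:spin}
Let $G=\Spin_{2n+1}$. Suppose that $p\in\cR_\psi$ is tight, that $U'$ is Lagrangian, and that $(\rho,\rho')\neq(0,0)$. Then $N=2$, and the two connections are isomorphic as $\SO_{2n+1}$-connections.
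\end{lemma}
\begin{proof}
Let $\varepsilon\in\SO_{2n+1}[t,t^{-1}]$ act by $-1$ on $F^{(1)}$ and by $1$ on the other $F^{(i)}$. It fixes $\partial+a$. So $\varepsilon\nabla_p$ is a $G$-connection with the same irregular class, and its monodromy lies in $\cC$ or $z\cC$, where $z$ generates the center. There are Jordan blocks of odd size for both eigenvalues $1$ and $-1$. The isometry acting by $-1$ on one such block for each eigenvalue lifts to an element of $G$ that conjugates $g\in\cC$ to $zg$. Hence $z\cC=\cC$.

A $G$-isomorphism $\nabla_p\to\varepsilon\nabla_p$ has the form $vl$ with $v\in U_\infty$ and $l\in S$, and it matches the Deligne lattices. Contracting $v$ to $1$, we find $lU'=\varepsilon U'$. But $l$ has determinant $1$ on $F_{-d}$ and $\varepsilon$ has determinant $-1$. So $lU'$ and $\varepsilon U'$ lie in different families of Lagrangians. The two connections are therefore not isomorphic over $G$.
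\end{proof}

\subsection{Counterexamples}
First let $(d,k)=(1,2)$. Take a tight chain in which $M_0$ is given by an isotropic line $U=U'$. In type $C$ let $M_{1/2}$ be given in the same way. In type $B$ let $M_{1/2}=0$; this amounts to an isotropic line in $F_{m/2}$, which we fix. Let there be just one further $M_\gamma$ with $0<\gamma<1/2$, where $\gamma$ is generic.

The graded dimensions of $M_\gamma$ are $1,2,\dots,2,1$, in $n/2$ consecutive degrees. Its Jordan type is therefore $(n/2,n/2-2)$ or $(n/2-1,n/2-1)$. The second is excluded by \eqref{eq:bound} and \eqref{eq:count}, and for the first \eqref{eq:count} vanishes. So every choice of isotropic lines gives a rigid point, for one and the same class $\cC$.

In type $C$ there are four choices, and $S$ acts through a group of order two. In type $B$ there are two choices, and $S$ acts on $F_{-1}$ by $\pm1$. In both cases $N=2$. Moreover $z\cC\ne\cC$ for the non-trivial central element $z$. In type $C$ this holds because $\gamma$ is generic. In type $B$ it holds because $-1$ is not an eigenvalue, so that the semisimple part has connected centralizer in $\SO_{2n+1}$. By \eqref{eq:isogeny}, physical rigidity fails for $\PSp_{2n}$ and $\SO_{2n+1}$ as well.

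Now let $G=\Spin_{2n+1}$, with $d=1$ or $(d,k)=(3,2)$. The operator $C=t^{-d}\psi^m$ on $F_{-d}$ is self-adjoint for $b$ and has distinct eigenvalues. By Vandermonde's determinant there is a cyclic vector $v$ with $b(v,C^iv)=0$ for $0\le i\le k-2$ and $b(v,C^{k-1}v)\ne0$; compare \cite{Lu}. The span $U$ of $v,Cv,\dots,C^{k/2-1}v$ is Lagrangian. Take the chain generated by $\Lambda_{>0}=\Lambda_{\ge1/2}=\psi^2U\oplus F_{>d}$. It is tight, with $U'=U$, and there are no $\kappa$.

If $d=1$, the exceptional rank for $M_{1/2}$ is the rank of $b(C\,\cdot\,,\cdot)$ on $U$, which is one. Hence $\rho=\rho'=1$. If $(d,k)=(3,2)$, then $M_{1/2}$ has $2j=m-6$, which is prime to $3$, so $\rho\rho'=0$. Also $6c'+\rho-\rho'=2m-12\equiv\pm4\bmod12$, so $\{\rho,\rho'\}=\{0,4\}$. In both cases \eqref{eq:count} vanishes, and Lemma \ref{lem:spin} gives $N=2$. This completes the proof of Theorem \ref{thm:classical}.

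\section{Physical rigidity for exceptional groups}\label{s:exceptional}

\begin{theorem}\label{thm:exceptional}
Theorem \ref{thm:main} holds in types $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$.
\end{theorem}

Again we may assume $\nu<1/2$. The regular elliptic numbers $m\ge3$ are as follows:
\begin{gather*}
G_2\colon 3,6;\qquad F_4\colon 3,4,6,8,12;\qquad E_6\colon 3,6,9,12;\qquad E_7\colon 6,14,18;\\
E_8\colon 3,4,5,6,8,10,12,15,20,24,30.
\end{gather*}
We number nodes as in Bourbaki, with affine node $0$, and take Kac coordinates from the tables of stable gradings in \cite{RLYG}. Dimensions of nilpotent orbits are taken from \cite{CM}.

\subsection{Slopes with trivial monodromy}
We have $W_m=\langle w\rangle$ for $m=h$, and for the pairs $(G,m)=(F_4,8)$, $(E_6,9)$, $(E_7,14)$, $(E_8,20)$, $(E_8,24)$. In these cases $N\le1$ by Lemma \ref{lem:rotation}.

Next let $m=3$ in $F_4$ or $E_6$, or $m\in\{3,4,5,8\}$ in $E_8$. All eigenvalues of $w$ are primitive $m$-th roots of unity, so $\QQ\Phi$ is a vector space over $\QQ(\zeta)$. Each $\Phi_H$ is the set of roots in a $\QQ(\zeta)$-line. It is thus a parabolic subsystem on which the characteristic polynomial of $w$ is the $m$-th cyclotomic polynomial. For $m=3$, $4$, $5$ this forces $\Phi_H=A_2$, $A_1^2$, $A_4$ respectively. For $m=8$ it forces $\Phi_H=A_1^4$, or $\Phi_H=D_4$ with $w$ acting as a negative $4$-cycle. All hyperplanes have type $A^{(1)}$ or $D^{(2)}$, and $N\le1$ by Corollary \ref{cor:marks}.

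Let $G=G_2$ and $\nu=1/3$. Then $|W_m|=6$, so $N\le2$ by Lemma \ref{lem:rotation}. Here $L$ has semisimple rank one, $V=\CC\oplus\Sym^3\CC^2$, and $|S|=3$. If $Q=L$, then $|\cR_\psi|=1$. Otherwise $L/Q=\PP^1$ and $\frl_0$ is a Cartan subalgebra. The weights of $\frl_1$ are then linearly independent, so $\overline Z$ is a linear subspace. It is a hyperplane stable under $Q$ but not under $L$, so it is defined by the vanishing of the binary cubic at $p$. Thus $|\cR_\psi|=3$ and $N\in\{1,3\}$. In both cases $N=1$.

The only slopes left outside Table \ref{table:main} are $7/15$ and $5/12$ in $E_8$.

\subsection{The slopes $7/15$ and $5/12$}
We need the classes whose centralizers have dimension $112$ and $100$. A non-trivial semisimple element of $E_8$ whose centralizer has dimension at least $100$ has centralizer of type $E_7A_1$, $E_7T_1$ or $D_8$, of dimension $136$, $134$ or $120$. The minimal nilpotent orbits of $E_7$ and $D_8$ have dimensions $34$ and $26$. So the only $7/15$-rigid class is the unipotent class $A_2+A_1$. The $5/12$-rigid classes are the unipotent class $A_3$ and the classes whose unipotent part is minimal in $E_7$ and regular in the remaining factor $A_1$ or $T_1$. The two unipotent classes are treated by computer in \cite{KW}; we give direct arguments.

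Let $\nu=7/15$. The Kac coordinates equal $1$ at the nodes $0,1,4,6,8$, and $0$ elsewhere. So $L$ fixes the base point $\frp=\frg[t]$, and $V\subset\frp$. Counting roots gives $\dim\frl_j=16,16,15,14$ for $|j|=0,1,2,3$. The reduction $e$ maps $\frl_{\ge-3}$ into $\frl_{\ge4}$, so $106\le\dim\frl^e\le112$. The only orbit in this range is $A_2+A_1$. Hence the base point is rigid for all $\psi$, and $N=1$ by Theorem \ref{thm:connected}.

Let $\nu=5/12$. We show that there are no rigid points. For the two non-unipotent classes, the Springer fiber over a rigid point lies in a coset of the standard parahoric of type $E_7$, which is contained in $G[\![t]\!]$. Some fiber of $\Fl_\psi$ over the affine Grassmannian then has dimension $\delta$, which gives a rigid point for $A_3$. So it suffices to exclude $A_3$.

At such a point $\frp=\frl[t]$, and $\frl\cong\frg$ is graded by a cocharacter $\lambda$. Write $\ch$ for graded dimension. Lemma \ref{lem:exact} gives $\ch(\frp/\frq)=(1-q^5)(\ch\frp-\ch\frh_{>0})$, that is,
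\begin{equation}\label{eq:char}
q^{-5/2}\ch(\frl/[\frl,e])=\frac{q^{5/2}-q^{-5/2}}{q^6-q^{-6}}\Bigl(q^{-6}\ch\frl-2(q^{-5}+q^{-1}+q+q^5)\Bigr).
\end{equation}
We apply $(q\frac d{dq})^2$ at $q=1$. Normalize roots to have square length $2$, so that the Killing form is $60|\cdot|^2$. The right side gives
\[\tfrac5{12}\Bigl(248\cdot36+60|\lambda|^2-104+240\cdot\tfrac{25-144}{12}\Bigr)=2685+25|\lambda|^2.\]

The element $e$ is regular in the first factor of $\mathfrak{so}_5\times\mathfrak{so}_{11}$, and
\[\frl=\mathfrak{so}_5\oplus\mathfrak{so}_{11}\oplus(\CC^5\otimes\CC^{11})\oplus(\CC^4\otimes\CC^{32}).\]
Choose a graded $\mathfrak{sl}_2$-triple for $e$, with semisimple element $h_e$, so that $|h_e|^2=20$. Then $\lambda=\frac52h_e+z$ with $z\in\mathfrak{so}_{11}$, and $|z|^2=|\lambda|^2-125$. The $\mathfrak{sl}_2$-summands of $\frl$ have dimensions $1,3,4,5,7$, with multiplicities $55,1,32,11,1$. The sum of the squares of these dimensions is $900$. The traces of $z^2$ on $\mathfrak{so}_{11}$, $\CC^{11}$ and $\CC^{32}$ are $18|z|^2$, $2|z|^2$ and $8|z|^2$. So the left side of \eqref{eq:char} gives
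\[\tfrac{25}4\cdot900+28|z|^2=2125+28|\lambda|^2.\]
Thus $3|\lambda|^2=560$, which is impossible since $|\lambda|^2$ is an integer.

\subsection{Counterexamples}
In each row of Table \ref{table:examples}, let $P$ be the standard maximal parahoric which omits the node $i$. All Kac coordinates are $0$ or $1$, and $s_i=0$. The $L$-orbit $L/Q$ of the base point is a projective space $\PP^{k}$.

\begin{table}[ht]
\begin{tabular}{c|c|c|c|c|c|c}
$G$&$\nu$&nodes with $s_j=1$&$i$&$\CC^{k+1}\otimes M$&rank&degree\\ \hline
$F_4$&$1/6$&$0,2,4$&$1$&$\CC^2\otimes\Sym^2\CC^2$&$\le1$&$2$\\
$F_4$&$1/4$&$0,2$&$1$&$\CC^2\otimes\Sym^2\CC^3$&$\le2$&$3$\\
$E_6$&$1/6$&$0,1,4,6$&$2$&$\CC^2\otimes\Mat_{2\times2}$&$\le1$&$2$\\
$E_7$&$1/6$&$0,4,7$&$2$&$\CC^2\otimes\Mat_{3\times3}$&$\le2$&$3$\\
$E_8$&$1/6$&$0,5$&$6$&$\CC^4\otimes\wedge^2\CC^5$&$\le2$&$5$\\
$E_8$&$1/10$&$0,4,7$&$2$&$\CC^2\otimes\Mat_{3\times3}$&$\le2$&$3$\\
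$E_8$&$1/12$&$0,1,4,7$&$8$&$\CC^2\otimes\Mat_{2\times2}$&$\le1$&$2$\\
$E_8$&$1/15$&$0,1,4,6,8$&$2$&$\CC^2\otimes\Mat_{2\times2}$&$\le1$&$2$\\
$E_8$&$2/15$&$0,1,4,6,8$&$3$&$\CC^2\otimes\Mat_{2\times2}$&$\le1$&$2$\\
$E_8$&$4/15$&$0,1,4,6,8$&$7$&$\CC^2\otimes\Mat_{2\times2}$&$\le1$&$2$\\
$E_8$&$3/10$&$0,4,7$&$1$&$\CC^3\otimes\Mat_{2\times3}$&$\le1$&$3$
\end{tabular}
\caption{Degeneracy loci which give several rigid points}\label{table:examples}
\end{table}

In each case we describe below a dominant $L$-equivariant map $V\to\CC^{k+1}\otimes M$, where $M$ is a space of matrices. It assigns to $\psi$ a linear family of matrices over $\PP^k$. The matrix at a point $p$ depends only on the reduction of $\psi$ at $p$, through a map $\frl_d\to M$. Let $Y\subset\frl_d$ be the locus where this matrix has the indicated rank. It is irreducible of codimension $k$.

For generic $\psi$, the number of points of $\PP^k$ at which the reduction lies in $Y$ is the degree of the rank locus, given in the last column. The variety of such pairs $(\psi,p)$ is irreducible. So for generic $\psi$ all these reductions lie in the same nilpotent orbit, namely that of a generic $e\in Y$. By \eqref{eq:bound}, the points are rigid as soon as $\dim\frl^e\ge\nu|\Phi|$.

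\emph{The rows with $d=1$.} Here $V$ is the sum of the irreducible $L$-modules generated by the simple root spaces with $s_j=1$. We project to the one generated by the neighbour of $i$. For $\nu=1/12$ we instead contract the summands $\CC^2\otimes(\CC^3)^*$ and $\CC^3\otimes\Mat_{2\times2}$ of the nodes $7$ and $4$.

Let $c\ge k$ be the codimension of $[\frl_0,e]$ in $\frl_1$. Then $\dim\frl^e_0=\dim\frl_0-\dim\frl_1+c$, and $\dim\frl^e_{-1}=c$ by duality. Also $\dim\frl^e_{\ge1}\ge\dim\frl_1$, because $e$ maps $\frl_{\ge1}$ into $\frl_{\ge2}$. Hence
\[\dim\frl^e\ge\dim\frl_0+2k=\dim L=|\Phi|/m.\]

\emph{The rows with $d>1$.} Here $M$ is a summand of $\frl_d$. Its roots pair to $-1$ with $\alpha_i^\vee$, and it generates the summand $\CC^{k+1}\otimes M$ of $V$, to which we project.
\begin{itemize}
\item For $\nu=2/15$ we have $\frl=\mathfrak{sl}_8\times\mathfrak{sl}_2$. The degrees on $\CC^8$ are $(4,3,2,2,1,1,0,0)$, and $M$ consists of the maps from degree $0$ to degree $2$. A generic $e\in Y$ has Jordan type $(3,2,1^3)$ and vanishes in $\mathfrak{sl}_2$. So $\dim\frl^e=29+3=32$.
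\item For $\nu=4/15$ we have $\frl=\mathfrak{e}_6\times\mathfrak{sl}_3$. The space $M=\frl_4$ is spanned by the four roots of $E_6$ whose coefficients at $\alpha_1,\alpha_4,\alpha_6$ are $1,2,1$. A matrix of rank one is conjugate to a root vector. So $\dim\frl^e=56+8=64$.
\item For $\nu=3/10$ we have $\frl=\mathfrak{so}_{16}$, graded by $(3,2,2,1,1,1,0,0)$. The space $M$ consists of the maps from degree $-1$ to degree $2$. A generic $e\in Y$ has Jordan type $(3,2^2,1^9)$. So $\dim\frl^e=72$.
\end{itemize}
In all three cases this is $240\nu$.

It remains to divide by $S$, whose order is $\det(1-w)$. For $F_4$ and $\nu=1/4$ this order is $4$, so $S$ is not transitive on the three points. In all other rows $S$ is the center of $G$ and acts trivially, so $N$ is at least the degree. Hence $N\ge2$ in every row.

Finally we pass to adjoint groups using \eqref{eq:isogeny}. In $E_7$ we have $N\ge3$, and the center has order two. In $E_6$ the center permutes the vertices $2,3,5$ of the alcove cyclically, so $z\cC\ne\cC$ for central $z\ne1$. Physical rigidity therefore fails for the adjoint groups too. This completes the proofs of Theorems \ref{thm:exceptional} and \ref{thm:main}.

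\end{document}
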